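\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Least Squares Prices Need Not Converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks whether prices must converge when each competing seller
regresses her sales on her own past prices and charges the price that is optimal
for the fitted line. The question goes back to Kirman (1975). Simulated prices
settle down, but Brousseau and Kirman (1992) suspected that the convergence may
be only apparent. We prove that it can be. In a duopoly with substitute goods,
arbitrarily weak competition and arbitrarily small curvature in one demand
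curve, both prices fail to converge from an open set of initial histories. With
four sellers, convergence can fail even if demand is exactly linear. In both
markets, prices stay near a fixed vector for ever longer spells and leave it by
a fixed amount infinitely often, although nothing is random and no observation
is discarded. The proof resembles the analysis of Cho and Libgober (2022) in
reducing the estimation of a misspecified line to one equation for the
price.\\[2pt]
\noindent{\sc Keywords.} Least squares learning, Misspecification, Oligopoly,
Algorithmic pricing, Apparent convergence
\end{abstract}

\maketitle

\section{Introduction}

A decision maker with a wrong model is usually studied through the steady states
of her learning process. The practice presumes that learning ends. With least
squares this presumption looks safe, because each new observation is a vanishing
fraction of the sample. Our objective is to find out whether it is safe when
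several decision makers generate each other's data.

We take the pricing process of Kirman \cite{K75,K83} as the test case. Each
seller believes that she is a monopolist facing a linear demand curve. She
estimates the curve from her whole record and maximizes the estimated profit.
The same process has become a standard model of algorithmic pricing
(\cite{CHK,BFW}). Its steady states are well understood. To our knowledge, no
general convergence theorem and no provably non-convergent path has been
published.

We show that the general answer is negative. Four features of our examples rule
out the familiar explanations of persistent fluctuations. First, the environment
is deterministic and the sellers never experiment. Second, memory is unlimited,
and all observations receive equal weight. Third, no constraint on prices or
estimates is imposed. Prices, sales and estimated slopes stay in a small region
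where all have the economically correct sign. Fourth, the market is as benign as
one could ask. Goods are substitutes, every demand curve is concave in the
seller's own price, and the cross effects are as small as we please. Sellers who
knew the demand system and played best responses would reach the Nash
equilibrium at a geometric rate.

We first derive an exact equation for the price of a least squares seller
(Proposition \ref{pr:price}). A seller who sells more than she expected may
respond by raising her price or by lowering it, and the direction of her
response is persistent. We then match one seller of each kind. A slight
concavity of demand makes both prices oscillate forever, from an open set of
initial histories (Theorem \ref{th:two}). Two additional sellers can take the
place of the concavity, so convergence also fails under exactly linear demand
(Theorem \ref{th:four}). Along these paths the time averages converge, and the
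dates at which prices are away from their long run averages have frequency zero.

Section \ref{sec:lit} relates the results to earlier work. Section
\ref{sec:desc} sets up the process and states the price equation. Section
\ref{sec:con} builds the two markets and states the theorems, which are proved
in the appendix. Section \ref{sec:heur} explains the mechanism informally.
Section \ref{sec:end} records what the examples do not cover.

\section{Literature Review}\label{sec:lit}

Three lines of research bear on our question. The first studies the process
itself. Kirman \cite{K75,K83} and Cooper, Homem-de-Mello and Kleywegt \cite{CHK}
find a continuum of steady states in the linear duopoly, by constructing short
histories after which prices freeze. Brousseau and Kirman \cite{BK} argue, from
simulations and from the instability of steady states, that the settling seen on
a computer may reflect only the declining weight of new data. We borrow the term
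\emph{apparent convergence} from them. Anufriev, Kop\'anyi and Tuinstra
\cite{AKT} describe the steady states with many sellers and simulate the
dynamics. Baek, Farias and Wu \cite{BFW} derive a fluid limit and identify
initial conditions that lead to supra-competitive prices. These papers describe
where prices can stop or which region they enter. Instability of a steady state
does not exclude convergence to another one, and our task is to control a single
path for all time.

The second line adds experiments. Besbes and Zeevi \cite{BZ} and Cho and
Libgober \cite{CL} show that a monopolist can learn her optimal price with a
linear model of a non-linear demand curve. Light and Wang \cite{LW} and Wu and
Zeevi \cite{WZ} prove convergence for competing sellers who keep experimenting.
Without experiments, even a correctly specified decision maker can converge to
the wrong action (\cite{LR,dBZ}). Our method resembles that of \cite{CL}. That paper
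differentiates the first order condition of the fitted line, and so replaces a
recursion in two misspecified parameters by one equation for the price, whose
sign can be read from the true demand. We carry out the same reduction exactly,
in discrete time, for the regression on the full history. The factor that
multiplies the feedback is positive in \cite{CL}. Here it can take either sign,
and our construction exploits this. Cho and Libgober mention duopoly as a
setting for the equilibrium choice of models, but do not take up the convergence
of Kirman's process.

The third line studies misspecified learning in general. Heidhues, K\H{o}szegi
and Strack \cite{HKS} prove convergence when beliefs have a one dimensional
summary. Nyarko \cite{N} and Esponda, Pouzo and Yamamoto \cite{EPY} exhibit
cycles for Bayesian agents with finitely many actions. Cho, Williams and Sargent
\cite{CWS} obtain recurrent escapes from a self-confirming equilibrium, driven
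by shocks and the discounting of old data. Our paths resemble such escapes, but
the action is continuous and neither force is present.

\section{Description}\label{sec:desc}

\subsection{Demand}

Finitely many sellers produce at zero cost. In period $t=1,2,\ldots$, seller $i$
charges $p_{i,t}$ and sells $q_{i,t}=d_i(\mathbf p_t)$, where $\mathbf p_t$ is
the vector of all prices. An \emph{initial history} is a list
$\mathbf p_1,\ldots,\mathbf p_n$ in which every seller uses at least two
different prices. The initial sales are also generated by $d_i$.

\subsection{What the Sellers Know}

A seller observes only her own prices and sales. Dropping her index, define at
date $t\ge n$
\[
x=\frac1t\sum_{r\le t}p_r,\quad \bar q=\frac1t\sum_{r\le t}q_r,\quad
C=\sum_{r\le t}(p_r-x)^2,\quad b=-\frac1C\sum_{r\le t}(p_r-x)q_r .
\]
Her least squares estimate of the demand at price $y$ is
$\ell(y)=\bar q-b(y-x)$.

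\subsection{Algorithm}

If $b>0$, the estimated profit $y\ell(y)$ has the unique maximizer
\begin{equation}\label{eq:rule}
p=\frac12\left(x+\frac{\bar q}{b}\right),
\end{equation}
which the seller charges in period $t+1$. On all paths below $b>0$ at every
date, so the rule for other cases is irrelevant.

\begin{definition}
The convergence of a path is \emph{only apparent} if $\mathbf p_t$ has no limit
although, for some vector $\mathbf p^*$,
\[
\lim_{t\to\infty}\frac1t\sum_{r\le t}|\mathbf p_r-\mathbf p^*|^2=0 .
\]
\end{definition}

\subsection{The Price Equation}

A variable without a time index refers to date $t$, with $p=p_{t+1}$ as in
\eqref{eq:rule}. A prime marks date $t+1$, and $\Delta$ is the change between
the two dates. Define
\[
e=p-x,\qquad m=te,\qquad H=C+(2p-x)m,\qquad \delta=q_{t+1}-\ell(p).
\]
Thus $\delta$ is the forecast error. Recall that $\Delta x=e/(t+1)$ and
$\Delta C=te^2/(t+1)$.

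\begin{proposition}\label{pr:price}
If $b>0$, then $\Delta b=-te\delta/((t+1)C')$. If also $b'>0$, then
\[
\Delta m=(t+1)\Delta p=\frac{H\delta}{2b'C'}
\qquad\text{and}\qquad
\Delta H=(2p+2p'-3x')\,\Delta m .
\]
\end{proposition}

\begin{proof} See Appendix \ref{app:A}. \end{proof}

Unexpectedly high sales raise the price if $H>0$ and lower it if $H<0$.
Moreover, $\Delta H$ is proportional to $H$. When $C$ is large and the other
variables are moderate, $H$ therefore keeps its sign.

\section{Construction}\label{sec:con}

\subsection{Two Sellers}

Let $\gamma>0$ and consider
\begin{equation}\label{eq:two}
\begin{aligned}
d_1(\mathbf p)&=\alpha_1-p_1+\gamma p_2-10^4\gamma\,(p_1-1)^2,\\
d_2(\mathbf p)&=\alpha_2-p_2+\gamma p_1 .
\end{aligned}
\end{equation}
The cross effects are symmetric and positive. For small $\gamma$, each demand
curve is decreasing and concave in the own price over the positive prices, so it
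has the increasing hazard rate property assumed in \cite{CL}. The cross effects
and the curvature both vanish with $\gamma$.

\begin{theorem}\label{th:two}
For every sufficiently small $\gamma>0$ there are
$\alpha_1,\alpha_2\in[2-\gamma,2]$, an integer $n$, and a non-empty open set of
initial histories in $\mathbb R^{2n}$, from each of which the path in market
\eqref{eq:two} has the following properties.
\begin{enumerate}
\item All prices lie in $[1-\gamma,1+\gamma]$. All sales, and all estimates
$b_i$ from date $n$ on, lie in $[1/2,2]$.
\item The convergence is only apparent, and
\[
\limsup_{t\to\infty}\,(p_{1,t}-p_1^*)\ge10^{-7}\gamma,\qquad
\limsup_{t\to\infty}\,(p_2^*-p_{2,t})\ge10^{-9}\gamma .
\]
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix \ref{app:B}. \end{proof}

If the first $n$ price vectors are drawn from a density that is positive on
$[1-\gamma,1+\gamma]^{2n}$, prices thus fail to converge with positive
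probability. Since $x_i$ and $\bar q_i$ converge, \eqref{eq:rule} shows that the
slope estimates do not converge either. We have not tried to optimize the
numerical constants.

\subsection{Linear Demand}

Now consider four sellers with
\begin{equation}\label{eq:four}
\begin{aligned}
d_1(\mathbf p)&=\alpha_1-p_1+\gamma p_2+\gamma(p_3-1), &\qquad
d_3(\mathbf p)&=2-p_3+\gamma(p_4-1),\\
d_2(\mathbf p)&=\alpha_2-p_2+\gamma p_1, &d_4(\mathbf p)&=2-p_4 .
\end{aligned}
\end{equation}

\begin{theorem}\label{th:four}
For every sufficiently small $\gamma>0$ there are
$\alpha_1,\alpha_2\in[2-\gamma,2]$ and an initial history from which the path in
market \eqref{eq:four} has properties (1) and (2) of Theorem \ref{th:two}.
\end{theorem}

\begin{proof} See Appendix \ref{app:B}. \end{proof}

Adding unrelated monopolists extends the theorem to any larger number of
sellers.

\section{Heuristics}\label{sec:heur}

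This section is informal, and the proofs do not use it. We give the sellers an
initial history with negatively correlated prices, $H_1>0$ and $H_2<0$. Both
sellers overestimate the steepness of demand. Write $b_i=1+\gamma s_i$. Let $a$
be the excess of seller 1's price over its historical mean, and let $c$ be the
shortfall of seller 2's price. When these deviations are small but dominate
$C_i/t$, Proposition \ref{pr:price} reads approximately
\[
\dot a=\frac{\gamma a}{2C_1}\,(f+s_1a-c),\qquad
\dot c=\frac{\gamma c}{2C_2}\,(a-s_2c).
\]
This is a predator and prey system of the Lotka--Volterra type, with a forcing
term $f$ that we explain below.

We make $C_2$ much larger than $C_1$, so that seller 2 is slow. A small price
rise by seller 1 loses fewer sales than she predicts, and she raises her price
further. Her rival's sales increase. Since $H_2<0$, he responds by cutting his
price. The cut eventually disappoints seller 1, and her price returns to its
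mean. His price follows.

For the episode to recur, something must give seller 1 a new pleasant surprise.
In market \eqref{eq:two}, the surprise comes from Jensen's inequality. Her past
prices were dispersed and her demand is concave, so her average sales fall short
of her sales at the average price. This yields $f$ of order $C_1/t$, and every
episode supplies the dispersion that triggers the next one. In market
\eqref{eq:four}, a single discount by seller 4 contaminates the regression of
seller 3. Her line is wrong at every date, yet, like the monopolist of
\cite{CL}, she learns her true optimal price. She approaches it slowly from
below, which yields a forcing term with $tf\to\infty$.

The danger is that the episodes move the historical means so far that the
mechanism stops. Let $\rho$ be the order of $C_i/t$ when an episode ends. In
market \eqref{eq:two}, $H_1$ is then so close to zero that the age of the market
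must be multiplied by at least a factor of order $1/\rho$ before the next
episode. That episode multiplies $C_i$ only by a logarithmic factor. Hence
$\rho$ is roughly squared each time, and the total movement of the means is
small. The same calculation suggests why the phenomenon is hard to see in a
simulation.

\section{Concluding Remarks}\label{sec:end}

Convergence of least squares prices does not follow from concave demand, weak
competition and unlimited memory, and a long spell of stable prices does not
show that learning has ended. Our examples have limits. Demand is deterministic,
and we do not know whether the oscillations can survive persistent shocks. The
linear example uses a specially chosen history and some zero cross effects. We
make no claim about exactly linear markets with two or three sellers, or about
markets in which all sellers are identical.

\appendix

\section{Proof of Proposition \ref{pr:price}}\label{app:A}

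The residuals of $\ell$ in periods $1,\ldots,t$ are orthogonal to the constant
and to the price. Its residual in period $t+1$ is $\delta$. Regressing these
$t+1$ residuals on the price gives
\[
\ell'(y)-\ell(y)=\delta\left[\frac1{t+1}+\frac{(y-x')(p-x')}{C'}\right],
\]
where $\ell'$ is the line fitted at date $t+1$. Since $(t+1)(p-x')=te$, we obtain
the formula for $\Delta b$ and the identity $\Delta m=(t+1)\Delta p$. Define
\[
h_t(y)=\sum_{r\le t}(y-p_r)(2y-p_r)=C+t(y-x)(2y-x).
\]
Then $H=h_t(p)=h_{t+1}(p)$, because the added term is zero. The first order
conditions say that $\ell(2p)=0$ and $\ell'(2p')=0$. Setting $y=2p$, we find
\[
2b'\Delta p=\ell'(2p)=\frac{\delta H}{(t+1)C'} .
\]
Finally, $\Delta H=h_{t+1}(p')-h_{t+1}(p)=(t+1)(2p+2p'-3x')\Delta p$. \qed

\section{Proof of Theorems \ref{th:two} and \ref{th:four}}\label{app:B}

\subsection{Preliminaries}

We first choose $\gamma$ small and then $n$ large. Put
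\[
\sigma_1=10^{-1},\quad \sigma_2=10^{-4},\quad \kappa=10^4,\quad \eta=10^{-7},
\quad \Lambda=n^{1/8},\quad \eps=n^{-1/4}.
\]
The symbol $o(1)$ denotes a quantity bounded in absolute value, uniformly over
dates, by some $\phi(\gamma,n)$ with
$\lim_{\gamma\to0}\limsup_{n\to\infty}\phi=0$. We write $o(\gamma)$ for
$\gamma\,o(1)$, and $U\simeq V$ for $U=(1+o(1))V$. We write $U\lesssim V$ if
$U\le KV$ for a constant $K$ that depends only on $\gamma$. In particular, any
quantity that is $\lesssim$ a negative power of $n$ is $o(\gamma)$.

In both markets $q_1=\alpha_1-p_1+\gamma(p_2+z)$. Here $z=-\kappa(p_1-1)^2$ in
market \eqref{eq:two}, and $z=p_3-1$ in market \eqref{eq:four}. Let $\bar z$ be
the mean of $z_1,\ldots,z_t$. Define
\begin{gather*}
a=e_1,\quad c=-e_2,\quad A=ta,\quad B=tc,\quad X=H_1,\quad Y=-H_2,\\
F=t(z_{t+1}-\bar z),\quad
M=-\sum_{r\le t}(p_{1,r}-x_1)(p_{2,r}-x_2),\quad s_i=(b_i-1)/\gamma .
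\end{gather*}
Then $\Delta M=tac/(t+1)$, and the regression formulas give
\begin{equation}\label{eq:s}
s_2=\frac{M}{C_2},\qquad
s_1=\frac{M}{C_1}-\frac1{C_1}\sum_{r\le t}(p_{1,r}-x_1)(z_r-\bar z).
\end{equation}
The forecast errors are $\delta_1=\gamma u/t$ and $\delta_2=\gamma v/t$, where
\[
u=F-B+s_1A,\qquad v=A-s_2B .
\]
Proposition \ref{pr:price} yields
\begin{align}
\Delta A&=\frac{\gamma Xu}{2b_1'C_1't}, &
\Delta B&=\frac{\gamma Yv}{2b_2'C_2't},\label{eq:AB}\\
\Delta s_1&=-\frac{au}{(t+1)C_1'}, &
\Delta s_2&=\frac{cv}{(t+1)C_2'}.\label{eq:ds}
\end{align}
Since $A\Delta s_1=-u\Delta C_1/C_1'$ and $B\Delta s_2=v\Delta C_2/C_2'$,
\begin{equation}\label{eq:uv}
u'=\frac{C_1}{C_1'}u+\Delta F-\Delta B+s_1'\Delta A,\qquad
v'=\frac{C_2}{C_2'}v+\Delta A-s_2'\Delta B .
\end{equation}
Finally, \eqref{eq:rule} can be written as
\begin{equation}\label{eq:e}
e_i=\frac{\gamma x_i}{2b_i}(\hat\sigma_i-s_i),\qquad
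\hat\sigma_i=\frac1\gamma\left(\frac{\bar q_i}{x_i}-1\right).
\end{equation}

\subsection{Initial History}

Take $n\equiv1\pmod4$. Using the three non-constant columns of a Hadamard matrix
of order four, choose orthonormal $w_1,w_2,w_3\in\mathbb R^n$ whose entries sum
to zero, with first entry $0$ and all other entries $\pm(n-1)^{-1/2}$. For
$r\le n$ let
\[
p_{1,r}=1+\sqrt{10\Lambda}\,w_{1,r},\qquad
p_{2,r}=1-\sqrt{\Lambda/10}\,w_{1,r}+\sqrt{(10^4-10^{-1})\Lambda}\,w_{2,r}.
\]
At date $n$ we have $x_1=x_2=1$, $C_1=10\Lambda$, $C_2=10^4\Lambda$ and
$M=\Lambda$.

In market \eqref{eq:four}, let $p_{3,1}=1$ and $p_{4,1}=1-\gamma$. For
$2\le r\le n$ let $p_{4,r}=1$ and $p_{3,r}=1-10^5\Lambda/(n-1)+w_{3,r}$. Sellers
3 and 4 are not affected by the others, so we can solve for them first.

\begin{lemma}\label{lm:up}
In market \eqref{eq:four}, $p_{4,t}=1$ for all $t>n$, and $p_{3,t}$ increases to
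$1$. For all $t\ge n$, we have $1\le b_3\le2$ and $C_3\le2$. The sequence $F$ is
increasing and unbounded, with
\[
5\cdot10^4\Lambda\le F\le t|\bar z|\le10^5t^{1/8}.
\]
\end{lemma}

\begin{proof}
Seller 4 fits her demand exactly and charges $1$. The sales of seller 3 are thus
$2-p_3$, except for a shortfall $L=\gamma^2$ in period 1, when her price was $1$.
Drop her index, and put $\xi=1-x$ and $N=t\xi$. Then $\bar q=1+\xi-L/t$ and
$b=1+L\xi/C$. By \eqref{eq:rule},
\[
\Delta N=1-p=\frac{L}{2bt}\left(1+\frac{N(1+\xi)}{C}\right).
\]
At date $n$ we have $N=10^5\Lambda$ and $1\le C\le3/2$. By induction,
$0<\xi\le1$, $1\le b\le2$, and
\[
L/(4t)\le\Delta N\le2LN/t,\qquad N\le10^5t^{1/8}.
\]
Hence $N\to\infty$ and $p\to1$. Moreover $F=te=N-t\Delta N\in[N/2,N]$, so
$\sum_te^2\lesssim n^{-3/4}$ and $C\le2$. Since $e>0$, both $H$ and
$\delta=L/t+(b-1)e$ are positive. By Proposition \ref{pr:price}, $p$ and $F$
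increase.
\end{proof}

At date $n$, the intercept $\alpha_i$ does not affect $b_i$, and it shifts $e_i$
affinely. Since $H_i=C_i+ne_i(1+2e_i)$, we can choose $\alpha_1,\alpha_2$ so that
at date $n$
\begin{equation}\label{eq:init}
|e_i|<3C_i/n,\qquad 0<X<M^2/n,\qquad C_2/2<Y<C_2 .
\end{equation}
By \eqref{eq:s} and the Cauchy--Schwarz inequality, $s_i=\sigma_i+o(1)$ at this
date; see \eqref{eq:z1} below. Thus $\hat\sigma_i=\sigma_i+o(1)$, and
$\alpha_i=2-\gamma+\gamma(\sigma_i+o(1))$ lies in $[2-\gamma,2]$.

In market \eqref{eq:two}, the argument uses only \eqref{eq:init}, the bounds
$|p_{i,r}-1|<\gamma$ and $|x_i-1|<\eps$, and the values of $C_1,C_2,M$ up to
factors $1+o(1)$. With $\alpha_1,\alpha_2$ fixed, it therefore applies to an open
neighborhood of the history just constructed.

\subsection{Uniform Bounds}

Let $G=\kappa C_1$ in market \eqref{eq:two} and $G=F$ in market \eqref{eq:four}.
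In both cases $G$ is positive and non-decreasing. Let $T^*\le\infty$ be the first
date $t$ at which one of the inequalities
\begin{equation}\label{eq:good}
\sum_{n\le r<t}\frac{|a_r|+|c_r|}{r}\le\eps,\qquad C_1+C_2+G\le\eps t
\end{equation}
fails. \emph{Until Section \ref{sec:combine}, all statements concern dates
$t\le T^*$ and steps taken from dates $t<T^*$.} We will show that $T^*=\infty$.

We need three facts about $z$. Each holds whenever the prices of seller 1 that
enter it are within $\gamma$ of $1$ and \eqref{eq:good} holds with $2\eps$ in
place of $\eps$:
\begin{gather}
|\bar z|\lesssim\eps,\qquad s_1=M/C_1+o(1),\label{eq:z1}\\
u=G-B+(s_1+o(1))A,\qquad \Delta F\ge-o(1)|\Delta A|,\label{eq:z2}\\
\sum_{n\le r<t}(G_r/r)^2\lesssim\eps C_1 .\label{eq:z3}
\end{gather}
In market \eqref{eq:four}, they follow from Lemma \ref{lm:up}, since the last
term of \eqref{eq:s} is at most $\sqrt{C_3/C_1}$ in absolute value. In market
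\eqref{eq:two}, $z$ is a $2\kappa\gamma$-Lipschitz function of $p_1$. Hence
$\sum_r(z_r-\bar z)^2\le(2\kappa\gamma)^2C_1$. Together with
$\bar z=-\kappa(C_1/t+(x_1-1)^2)$, this gives \eqref{eq:z1}. The identities
\[
F=\kappa C_1-\kappa(p_1+x_1-2)A,\qquad
\Delta F=(t+1)\Delta z=-\kappa(p_1+p_1'-2)\Delta A
\]
give \eqref{eq:z2}. Exchanging the order of summation gives
$\sum_{r<t} C_{1,r}/r^2\le2C_{1,n}/n+\sum_{r<t} a_r^2/r\lesssim\eps$, which
implies \eqref{eq:z3}.

\begin{lemma}\label{lm:basic}
The path is well defined, \eqref{eq:good} holds with $2\eps$ in place of $\eps$,
all prices are within $\gamma$ of $1$, and $0<X,Y\le t$. Moreover,
\begin{gather}
a=\tfrac\gamma2(\sigma_1-s_1+o(1)),\qquad
0<c=\tfrac\gamma2(s_2-\sigma_2+o(1)),\label{eq:ac}\\
-o(1)\le s_1\le\sigma_1+o(1),\qquad \sigma_2-o(1)\le s_2\le\tfrac12 .
\label{eq:sb}
\end{gather}
In one step, prices and $s_1,s_2$ change by $o(\gamma)$, and $X,Y,B,C_1,C_2$
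change by factors $1+o(1)$. Also $\Delta X\simeq\Delta A$ and
$\Delta Y\simeq\Delta B$.
\end{lemma}

\begin{proof}
The claims about levels hold at date $n$. Suppose that they hold through date
$t<T^*$. Then $|u|,|v|\le t$, and $C_1,C_2\ge\Lambda$. By \eqref{eq:ds},
$|\Delta s_i|\le1/\Lambda$, so $b_i'\simeq1$ and the next prices are defined. By
\eqref{eq:AB} and Proposition \ref{pr:price}, the changes in prices and the
relative changes in $X,Y,B,C_i$ are $\lesssim1/\Lambda$. This proves the claims
about one step, and $X',Y'>0$. Since \eqref{eq:good} holds at $t$, it holds at
$t+1$ with $2\eps$.

Now consider date $t+1$ and drop the primes. The means $x_1,x_2,\bar z$ are
within $\lesssim\eps$ of their values at date $n$, and $\bar q_i$ is an affine
function of them. Hence $\hat\sigma_i=\sigma_i+o(1)$, and \eqref{eq:e} gives the
equalities in \eqref{eq:ac}. From $Y>0$ we get $c>0$, and so
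$s_2\ge\sigma_2-o(1)$. Then $M>0$, and $s_1\ge-o(1)$ by \eqref{eq:z1}. From
$X>0$ we get $a\ge-4\eps$, and so $s_1\le\sigma_1+o(1)$.

At any date with $s_2\ge0.4$, we have $s_2c\ge0.07\gamma>a$. There $v<0$, and
$s_2$ falls by \eqref{eq:ds}. Hence $s_2$ never exceeds $1/2$. Now \eqref{eq:ac}
gives $|a|,c\le\gamma/3$, which implies the bounds on prices and on $X,Y$.
\end{proof}

We record some consequences. The definitions of $X$ and $Y$, \eqref{eq:s},
\eqref{eq:z1} and \eqref{eq:sb} give
\begin{equation}\label{eq:cmp}
-1.01C_1\le A\le1.01X,\quad B\simeq Y+C_2,\quad
0.99\sigma_2C_2\le M\le\min\{C_2/2,\ 0.11C_1\}.
\end{equation}
If $A<0$, then $s_1\simeq\sigma_1$ by \eqref{eq:ac} and \eqref{eq:sb}, so
$C_1\simeq10M=10s_2C_2$. Therefore $A\ge-11s_2B$ at all dates. If $v\le0$, we
also have $A\le s_2B$. Then \eqref{eq:z2} shows that
\begin{equation}\label{eq:gate}
v\le0\quad\Longrightarrow\quad G-2B\le u\le G-B/2 .
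\end{equation}
By \eqref{eq:AB} and \eqref{eq:uv},
\begin{equation}\label{eq:rates}
\Delta\log X\simeq\frac{\gamma u}{2C_1t},\qquad
\Delta\log Y\simeq\frac{\gamma v}{2C_2t},\qquad
v'=(1+o(1))v+\Delta A .
\end{equation}
We also claim that
\begin{equation}\label{eq:Ylow}
Y\ge C_2^2/t .
\end{equation}
This holds at date $n$, and it holds at $t+1$ whenever $Y>C_2$ at $t$. If
$Y\le C_2$, then $B\le3C_2$ and $v\ge-12s_2B\ge-18C_2$. In this case
$\Delta\log Y\ge-10\gamma/t$ and $\Delta\log C_2\le9C_2/t^2\le18\eps/t$, so
$tY/C_2^2$ increases. The claim follows.

Call a date \emph{calm} if $a\le2\gamma\eta$ and $c\le2\gamma\eta$. At a calm
date, \eqref{eq:ac}, \eqref{eq:s} and \eqref{eq:z1} show that $s_1$, $M/C_1$,
$s_2$ and $C_1/C_2$ are within one percent of $\sigma_1$, $\sigma_1$, $\sigma_2$
and $10^{-3}$, respectively.

Call a date a \emph{reset} if
\[
u>0\qquad\text{and}\qquad X\le\eps^{1/3}B .
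\]
The second inequality implies $v\le0$, so $B<2G$ at a reset by \eqref{eq:gate}.
Date $n$ is a reset. Indeed, \eqref{eq:init} gives $X/B\lesssim n^{-7/8}$ and
$B\le2.1C_2$, while $G>4.9C_2$ in both markets.

\subsection{One Cycle}\label{sec:cycle}

Fix a reset $T$ and put $c_0=\gamma\eta/100$. Define four dates in succession:
\begin{itemize}
\item $T_1$ is the first date from $T$ on with $a\ge\gamma\eta$;
\item $T_2$ is the first date from $T_1$ on with $c\ge c_0$;
\item $T_3$ is the first date from $T_2$ on with $v\le0$;
\item $T_4$ is the first date from $T_3$ on with $u>0$.
\end{itemize}
A date that does not occur by $T^*$ is set to infinity.

\begin{lemma}\label{lm:rise}
All dates in $[T,T_1]$ are calm and have $u>0$. If $T^*=\infty$, then
$T_1<\infty$.
\end{lemma}

\begin{proof}
A date in $[T,T_1]$ with $u>0$ has $a\le\gamma\eta+o(\gamma)$ and, by
\eqref{eq:z2},
\begin{equation}\label{eq:cu}
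c<G/t+0.11|a| .
\end{equation}
It is therefore calm. Consider a step from such a date $t<T_1$. Put
\[
g=\frac{\Delta A}{u}=\frac{\gamma X}{2b_1'C_1't},\qquad \lambda=\frac{2|a|}{t}.
\]
Then $0<g=o(1)$ and $\sum_t\lambda\le4\eps$. By \eqref{eq:cmp}, $a^2/C_1'$ is at
most $\lambda$ if $a\le0$, and at most $3\eta g$ if $a>0$. Hence \eqref{eq:uv}
and \eqref{eq:z2} give
\begin{equation}\label{eq:ustep}
u'\ge(1-\lambda)u+0.08\,\Delta A-\Delta B,\qquad
\Delta\log C_1\le2\lambda+4\eta g .
\end{equation}

Let $S$ be the first date from $T$ on with $u\ge2Y$. We show by induction that
\begin{equation}\label{eq:ind}
u>0,\qquad X\le\sigma_2B/4,\qquad B\le B_T\qquad\text{on }[T,S].
\end{equation}
These inequalities imply $a\le c\le4\eps$, so $T_1$ is not reached. Suppose that
they hold on $[T,t]$, with $t<S$. On this interval $v\le-\sigma_2B/2$, so $B$
and $Y$ fall. By \eqref{eq:ustep}, $u_{t+1}>0$ and
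\[
2Y_t>u_t\ge(B_T-B_t)/2\ge(Y_T-Y_t)/3 .
\]
It follows that $Y_{t+1}\ge Y_T/8$ and $B_{t+1}\ge B_T/8$. For each step from a
date in $[T,t]$, \eqref{eq:rates} gives
\[
\Delta\log X\le\frac{1.1\gamma B}{C_1t},\qquad
-\Delta\log Y\ge\frac{\gamma\sigma_2B}{5C_2t},
\]
so $\Delta\log X\le-10^8\Delta\log Y$. Thus
$X_{t+1}/B_{t+1}\le8^{10^8+1}\eps^{1/3}\le\sigma_2/4$ for large $n$. This proves
\eqref{eq:ind}.

Next we show that $u\ge Y$ on $[S,T_1]$. Take a step from a date $t<T_1$ with
$u\ge Y$. Since $v\le A\le1.01X$ and $C_1/C_2\le1.01\cdot10^{-3}$,
\eqref{eq:AB} gives
\[
\Delta B\le0.002\,Yg\le0.002\,\Delta A,\qquad \Delta\log Y\le0.003\,g .
\]
Then \eqref{eq:ustep} gives
\begin{equation}\label{eq:logu}
\Delta\log u\ge0.06\,g-2\lambda .
\end{equation}
So $\Delta\log(u/Y)\ge-2\lambda$, and by induction $u/Y\ge2\exp(-8\eps)\ge1$.
This proves the first assertion. Note that \eqref{eq:logu} also holds before
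$S$, where $\Delta B<0$.

Suppose that $T^*=T_1=\infty$. Then $X$ increases forever. If $\sum g<\infty$,
then $C_1$ is bounded by \eqref{eq:ustep}, so $tg$ is bounded away from zero,
which is absurd. Thus $\sum g=\infty$, and $u\to\infty$ by \eqref{eq:logu}. Also
$\Delta\log(u/C_1^2)\ge-6\lambda$, so $u/C_1^2$ is bounded away from zero. Hence
$u/C_1\to\infty$. By \eqref{eq:rates}, $X$ grows faster than every power of $t$.
This contradicts $X\le t$.
\end{proof}

\begin{lemma}\label{lm:peak}
We have $a\ge\gamma\eta/2$ on $[T_1,T_2]$ and $c\ge c_0-o(\gamma)$ on
$[T_2,T_3]$. The dates in $[T,T_3)$ with $v>0$ form an interval containing
$[T_1,T_3)$. If $T^*=\infty$, then $T_3<\infty$.
\end{lemma}

\begin{proof}
A date with $\gamma\eta/2\le a<\gamma\eta$ and $c<c_0$ is calm, and has
$u\ge t(0.09a-c)>0$. So $p_1$ rises at such a date. A single step changes $p_1$
by $o(\gamma)$, and $x_1$ moves by at most $2\eps$ in total. Arguing by induction
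from the most recent date with $a\ge\gamma\eta$, we get
$a\ge\gamma\eta-o(\gamma)$ on $[T_1,T_2]$.

On $[T_2,T_3)$ we have $v>0$, so $p_2$ falls. This gives the bound on $c$. On
$[T_1,T_2)$ we have $a>c$, so $v>0$. On $[T,T_1)$ we have $\Delta A>0$, so $v$
stays positive once it is positive, by \eqref{eq:rates}. Finally, \eqref{eq:good}
does not allow $a$ or $c$ to remain bounded away from zero forever.
\end{proof}

\begin{lemma}\label{lm:fall}
We have $v\le0$ on $[T_3,T_4]$. If $T_4<\infty$, then $T_4$ is a calm reset, and
\begin{equation}\label{eq:depth}
X\lesssim B^2/T_2\qquad\text{at date }T_4 .
\end{equation}
If $T^*=\infty$, then $T_4<\infty$.
\end{lemma}

\begin{proof}
On $[T_3,T_4)$ we have $\Delta A\le0$, so $v\le0$ persists by \eqref{eq:rates}.
Hence $X,Y,B$ and $c$ do not increase on $[T_3,T_4]$. By \eqref{eq:gate},
\begin{equation}\label{eq:BG}
B\ge G/2\ \text{ on }[T_3,T_4),\qquad B<2G\ \text{ at }T_4 .
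\end{equation}
Let $t_0$ be the first date from $T_3$ on with $c\le c_0/2$. By Lemma
\ref{lm:peak} and \eqref{eq:BG}, $t_0$ occurs after $T_3$ and no later than
$T_4$, and $B_{t_0}\ge c_0t_0/3$. Since $a\le s_2c$, all dates in $[t_0,T_4]$ are
calm, and they have $X\le B$.

Let $t_1$ be the first date from $t_0$ on with $B<4G$. On $[t_0,t_1)$ we have
$u\le-B/4$ and $|v|\le12s_2B\le B$. Therefore
\[
-\Delta\log X\ge\frac{\gamma B}{9C_1t},\qquad
-\Delta\log B\le\frac{\gamma B}{C_2t}.
\]
As $C_1/C_2\le1.01\cdot10^{-3}$, the ratio $X/B^2$ does not increase on
$[t_0,t_1]$. On $[t_1,T_4]$, $X$ does not increase. There $B\ge B_{t_1}/9$, by
\eqref{eq:BG}, the monotonicity of $G$, and the bound on a single step.
Consequently
\begin{equation}\label{eq:XB}
X/B^2\le81/B_{t_0}\lesssim1/t_0\qquad\text{on }[t_0,T_4],
\end{equation}
which proves \eqref{eq:depth}.

If $T_4\le2t_0$, then $B<2G\le8\eps t_0$ at $T_4$. If instead the interval
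$[t_0,T_4]$ reaches date $2t_0$, then $c\ge B_{2t_0}/(2t_0)$ on $[t_0,2t_0]$.
Hence
\[
B_{2t_0}^2/(8t_0)\le C_{2,2t_0}\le4\eps t_0 ,
\]
and $B\lesssim\sqrt\eps\,t_0$ on $[2t_0,T_4]$. By \eqref{eq:XB},
$X/B\lesssim\sqrt\eps$ at $T_4$ and on $[2t_0,T_4]$. So $T_4$, if finite, is a
reset.

Suppose that $T^*=T_4=\infty$. Then $B$ is bounded, so $t_0$ is finite and $C_2$
is bounded. From date $2t_0$ on, $v\le-\sigma_2B/2\le-\sigma_2C_2/3$. By
\eqref{eq:rates}, $Y\to0$, and eventually $B\le1.1C_2$. But eventually
$G\ge4C_2$. This follows from \eqref{eq:cmp} in market \eqref{eq:two}, and from
$F\to\infty$ in market \eqref{eq:four}. We have contradicted \eqref{eq:BG}.
\end{proof}

\subsection{Growth of the Dispersion}

\begin{lemma}\label{lm:growth}
On $[T,T_4]$,
\[
C_1+C_2\lesssim M_T\log\frac{\min\{t,T_2\}}{M_T}.
\]
\end{lemma}

\begin{proof}
The logarithm exceeds $1$ because $M_T\le2\eps T$. Call a date \emph{strong} if
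$a\ge c$, and \emph{weak} if $0<a<c$. At a strong date $v\ge A/2$, so
\eqref{eq:ds} and \eqref{eq:cmp} give $ac/M\lesssim\Delta s_2$. By Lemmas
\ref{lm:peak} and \ref{lm:fall}, the dates of $[T,T_4)$ with $v>0$ form an
interval. On it $s_2$ increases and stays in $[0,1/2]$. Therefore
\begin{equation}\label{eq:strong}
\sum_{\text{strong dates in }[T,T_4)}\frac{ac}{M}\lesssim1 .
\end{equation}

\emph{From $T$ to $T_1$.} A date with $a\le0$ does not increase $M$. At a weak
date, \eqref{eq:cu} gives $ac\le2(G/t)^2$. By \eqref{eq:z3}, \eqref{eq:strong}
and Gronwall's inequality, $M_t\lesssim M_T+\eps C_{1,t}$. The date $t$ is calm,
so $C_{1,t}\le11M_t$. For large $n$ we conclude that $M,C_1,C_2\lesssim M_T$.

\emph{From $T_1$ to $T_2$.} All dates before $T_2$ are strong, so
\eqref{eq:strong} and \eqref{eq:cmp} give $M,C_2\lesssim M_T$. By
\eqref{eq:rates},
\[
\Delta C_1\le a^2\le\gamma a\le5C_2\,\Delta\log Y .
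\]
We have $Y_t\le t$, and $Y_{T_1}\ge M_T^2/t$ by \eqref{eq:Ylow}. Summing gives
$C_{1,t}\lesssim M_T\log(t/M_T)$.

\emph{From $T_2$ to $T_4$.} We split $C_{1,t}-C_{1,T_2}$ into three sums. Dates
$r$ with $a_r\le0$ have $|a_r|\le1.01C_{1,t}/r$. By \eqref{eq:good}, they add at
most $3\eps C_{1,t}$ to $C_1$, and subtract at most $3\eps C_{1,t}$ from $M$. At
a weak date, $\Delta C_1\le\Delta M$. Since $M$ is positive at $T_2$, the weak
dates contribute at most
\[
M_t+3\eps C_{1,t}\le0.12\,C_{1,t}.
\]
Strong dates occur only before $T_3$, where $c\ge c_0/2$. At these dates
$a^2\lesssim ac\le(ac/M)\,C_1$. Altogether,
\[
C_{1,t}\lesssim C_{1,T_2}
+\sum_{\text{strong }r\in[T_2,t)}\frac{a_rc_r}{M_r}\,C_{1,r}.
\]
By \eqref{eq:strong} and Gronwall's inequality, $C_{1,t}\lesssim C_{1,T_2}$.
Finally, $C_2\lesssim C_1$ by \eqref{eq:cmp}.
\end{proof}

\subsection{Completing the Argument}\label{sec:combine}

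Start at the reset $n$, and begin a new cycle at each date $T_4$. The cycles
cover all dates up to $T^*$, the last cycle being possibly incomplete. For
$n\le\tau\le t\le2\tau$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:block}
\sum_{\tau\le r<t}\frac{|a_r|+c_r}{r}\le2\sqrt{\frac{C_{1,t}+C_{2,t}}{\tau}} .
\end{equation}

\emph{Market \eqref{eq:four}.} At every reset,
$1\le M_T\le B_T<2G_T\lesssim T^{1/8}$. Lemmas \ref{lm:up} and \ref{lm:growth}
give $C_1+C_2+G\lesssim t^{1/4}$ for all $t\le T^*$. Summing \eqref{eq:block}
over dyadic blocks, we find that the sum in \eqref{eq:good} is
$\lesssim n^{-3/8}$. For large $n$, both inequalities in \eqref{eq:good} hold at
every $t\le T^*$. Hence $T^*=\infty$, and $(C_1+C_2)/t\to0$.

\emph{Market \eqref{eq:two}.} For a cycle that begins at $T$, define
\[
\rho=\max\{M_T/T,\ X_T/M_T\}.
\]
For the first cycle, $\rho\lesssim n^{-7/8}$ by \eqref{eq:init}. We claim that
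$\rho$ is at least halved from each cycle to the next.

Consider a complete cycle. At a date in $[T,T_1)$ with $X\le M_T$, we have
$X\le C_1$, and \eqref{eq:z2} gives $u\le(\kappa+1)C_1$. For small $\gamma$,
\eqref{eq:rates} then gives $\Delta\log X\le\log(1+1/t)$. Thus $X/t$ does not
increase until $X$ first exceeds $M_T$. This happens by date $T_1$, when
$X\ge\gamma\eta T_1/2>M_T$. It follows that $T_1/T\ge M_T/X_T\ge1/\rho$, and so
\[
M_T/T_2\le\rho^2 .
\]
At the calm reset $T_4$ we have $B<2\kappa C_1\lesssim M$. By \eqref{eq:depth}
and Lemma \ref{lm:growth}, the next value of $\rho$ is
\[
\lesssim\frac{M_{T_4}}{T_2}\lesssim\frac{M_T}{T_2}\log\frac{T_2}{M_T}
\lesssim\rho^2\log\frac1\rho .
\]
For large $n$, the claim follows by induction over the cycles.

Within any cycle, complete or not, Lemma \ref{lm:growth} gives
\[
\frac{C_1+C_2+G}{t}\lesssim\left(\frac{M_T}{t}\right)^{2/3}
\le\rho^{2/3}\left(\frac Tt\right)^{2/3}.
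\]
By \eqref{eq:block}, applied with $\tau=T,2T,4T,\ldots$, the cycle contributes
$\lesssim\rho^{1/3}$ to the sum in \eqref{eq:good}. The total over all cycles is
$\lesssim n^{-7/24}$, which is less than $\eps=n^{-6/24}$ for large $n$. The
second inequality in \eqref{eq:good} holds as well. Hence $T^*=\infty$.

In both markets, Lemmas \ref{lm:rise}--\ref{lm:fall} now show that every cycle is
completed, so there are infinitely many cycles. In market \eqref{eq:two} this
gives $\rho\to0$, and hence $(C_1+C_2)/t\to0$ there too. Property (1) follows
from Lemmas \ref{lm:up} and \ref{lm:basic}. By \eqref{eq:good}, $x_1$ and $x_2$
converge to limits $p_1^*$ and $p_2^*$. For $i=1,2$,
\[
\frac1t\sum_{r\le t}(p_{i,r}-p_i^*)^2=\frac{C_i}{t}+(x_i-p_i^*)^2\to0 .
\]
The prices of sellers 3 and 4, when present, converge to $1$. Yet every cycle
contains a date with $p_1-x_1\ge10^{-7}\gamma$ and a date with
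$x_2-p_2\ge10^{-9}\gamma$. This proves property (2), and with it both
theorems. \qed

\end{document}
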